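\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:}}{\qed\par\medskip}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\feas}{\mathrm{Feas}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\operatorname{{\bf Pr}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Greedy suffices: A short proof of the approximation scheme\\
for stochastic knapsack with hypercontractive sizes}
\author{Claude}
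\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the chance-constrained knapsack problem, items have fixed profits and
independent random sizes, and we want the most profitable set that overflows
with probability at most $p$. For non-negative sizes of kurtosis at most $c^4$,
De (SODA 2018) gave an approximation scheme that does not enlarge the knapsack.
It loses $\epsilon$ in the profit and in the overflow probability, and runs in
time $n^{\tilde O(c^4/\epsilon^2)}$. Its analysis uses the critical index, the
Berry--Esseen theorem and the Kolmogorov--Rogozin inequality.
\begin{itemize}
\item[(i)] We give a short elementary proof of this theorem, with the same
running time. The algorithm is the classical one for deterministic knapsack:
guess the most profitable items and complete the solution greedily, here by
profit per unit of expected size. The analysis is one exchange inequality and
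one tail bound.
\item[(ii)] De derives his theorem from an intermediate one, in which profits
are small integers and no profit is lost. Our proof bypasses that result. We
reprove it separately, also without the critical index, and remove the
logarithm from its exponent.
\end{itemize}
\end{abstract}

\section{Introduction}

One of the oldest approximation schemes for the knapsack problem, due to
Sahni~\cite{Sahni}, tries every small set of items and completes each one
greedily in order of profit per unit size. In this paper the sizes are random,
and the items have to be chosen before their sizes are seen. A set is admissible
if its total size exceeds the capacity with probability at most $p$.

Such a constraint is hard to work with because the total size may have atoms. An
arbitrarily small increase in the sizes can then change the overflow probability
by a constant. The known schemes for general distributions avoid this by
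slightly enlarging the knapsack. The main theorem of De~\cite{De} says that no
enlargement is needed when the sizes have bounded kurtosis. He proves it by
adapting the structure theory of halfspaces. We show that Sahni's algorithm
already has this guarantee, for an elementary reason.

\subsection{Our results}

We use the definitions of~\cite{De}.

\begin{definition}
A stochastic knapsack instance consists of independent non-negative sizes
$\bX_1,\dots,\bX_n$, positive rational profits $v_1,\dots,v_n$, a capacity $C>0$
and an overflow probability $p$. For $S\subseteq[n]$, write
$\bX_S=\sum_{i\in S}\bX_i$ and $v(S)=\sum_{i\in S}v_i$. Let
\[
\feas_q=\{S\subseteq[n]:\Pr[\bX_S>C]\le q\},\qquad
\OPT=\max_{S\in\feas_p}v(S).
\]
A set $S\in\feas_{p+\epsilon}$ is an \emph{$(\epsilon,\epsilon)$ approximation}
if $v(S)\ge(1-\epsilon)\OPT$, and an \emph{$(\epsilon,0)$ approximation} if
$v(S)\ge\OPT$.
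\end{definition}

\begin{definition}
Write $\mu_k(\bX)=\E|\bX-\E\bX|^k$. For $c\ge1$, we call $\bX$
\emph{$(c,2,4)$-hypercontractive} if $\mu_4(\bX)\le c^4\mu_2(\bX)^2<\infty$.
\end{definition}

Throughout, $n\ge2$, $0<\epsilon<1$, $m_i=\E\bX_i$ and $\sigma_i^2=\Var\bX_i$.
As in~\cite{De}, an algorithm knows $c$ and the means and variances, and can
sample the sizes. Our algorithms err with probability at most $2^{-n}$, and only
because of sampling.

\subsubsection{Approximation scheme for arbitrary profits}

The following is De's main theorem~\cite[Theorem~7]{De}.

\begin{theorem}\label{thm:main}
If all sizes are $(c,2,4)$-hypercontractive, an $(\epsilon,\epsilon)$
approximation can be found in time $n^{O(c^4\epsilon^{-2}\log(2/\epsilon))}$.
\end{theorem}

The whole proof is in Sections~\ref{sec:tools} and~\ref{sec:main}. It uses only
the inequalities of H\"older, Markov and Hoeffding. There is no critical index,
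limit theorem, anti-concentration bound, rounding or dynamic program. The
algorithm does not use the variances.

\subsubsection{Approximation scheme for small integer profits}

De obtains Theorem~\ref{thm:main} by rounding profits and applying an
intermediate result~\cite[Theorem~9]{De}. We do not need that result, but it is
of interest because it loses no profit. Section~\ref{sec:exact}, which is not
part of the proof of Theorem~\ref{thm:main}, reproves it with $O(\cdot)$ in
place of $\tilde O(\cdot)$ in the exponent.

\begin{theorem}\label{thm:exact}
If all sizes are $(c,2,4)$-hypercontractive and all profits lie in
$\{0,1,\dots,M\}$, an $(\epsilon,0)$ approximation can be found in time
$n^{O(c^4/\epsilon^2)}\cdot\mathsf{poly}(M)$. This holds even if the sizes can
be negative.
\end{theorem}

The paper~\cite{De} also has separate algorithms for Bernoulli sizes and for
sizes with a small common support. We do not revisit those.

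\subsection*{Prior work}

Kleinberg, Rabani and Tardos~\cite{KRT} studied the problem in connection with
bandwidth allocation. Goel and Indyk~\cite{GI} gave schemes for several
particular families of distributions. Gaussian sizes were treated by Goyal and
Ravi~\cite{GR} and later in~\cite{SRS,KL}. The schemes of Bhalgat, Goel and
Khanna~\cite{BGK} and of Li and Yuan~\cite{LY} allow arbitrary distributions but
enlarge the capacity. We know of no earlier proof of Theorem~\ref{thm:main} or
Theorem~\ref{thm:exact} other than De's.

The ingredients of our proof of Theorem~\ref{thm:main} are old. Enumeration
followed by greedy completion is Sahni's~\cite{Sahni}, and the exchange argument
for the greedy order goes back to Dantzig~\cite{Dantzig}. Dean, Goemans and
Vondr\'ak~\cite{DGV} used a greedy order based on expected sizes to get constant
factors for stochastic knapsack. The tail bound is that of Fuk and
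Nagaev~\cite{FN}, and candidates are tested by sampling as in~\cite{De}. What we
add is the observation that, for hypercontractive sizes, the exchange argument
compares the \emph{realized} sizes of the greedy and optimal sets
(Lemma~\ref{lem:greedy}).

\subsection*{Overview of our techniques}

\textbf{Proof overview of Theorem~\ref{thm:main}:} De approximates the
distribution of $\bX_{S^*}$, where $S^*$ is optimal. Using Servedio's critical
index~\cite{Servedio}, he shows that after a few items are removed, the rest
behaves like a Gaussian or like a constant. Each alternative has its own
analysis. We do not approximate this distribution at all. We find a set $S$ with
$\bX_S\le\bX_{S^*}$ on all but an $\epsilon/2$ fraction of outcomes. Such a set
is nearly feasible whatever the capacity is and wherever the atoms lie.

Scale so that $v(S^*)=1$. Guess the $L$ most profitable items of $S^*$, and add
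less profitable items greedily until the profit reaches $1-\epsilon$. The
guessed items cancel in $\bX_S-\bX_{S^*}$. By the greedy order, a positive
multiple of this difference is at most a signed sum of the variables
$v_i\bX_i/m_i$, with every $v_i\le1/L$. That sum has mean about $-\epsilon$. Its
variance is $O(c^4/L)$, because a non-negative hypercontractive variable has
standard deviation at most $2c^2$ times its mean. So the sum is unlikely to be
positive once $L$ is somewhat larger than $c^4/\epsilon^2$.

\medskip\noindent
\textbf{Proof overview of Theorem~\ref{thm:exact}:} We keep De's plan of
guessing the items of largest variance and choosing the others by dynamic
programming. We always guess the same number of items. These make the overflow
probability essentially a Lipschitz function of the remaining load. For
Lipschitz functions, the error in the central limit theorem is bounded in terms
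of the largest single variance, whether or not the summands are comparable. This
is why no critical index is needed.

\section{Some tools from probability theory}\label{sec:tools}

\subsubsection*{Moments of non-negative hypercontractive variables}

\begin{lemma}\label{lem:moments}
If $\bX\ge0$ is $(c,2,4)$-hypercontractive with mean $m$, then
$\mu_2(\bX)\le4c^4m^2$ and $\mu_4(\bX)\le16c^{12}m^4$.
\end{lemma}
\begin{proof}
Since $\bX\ge0$, we have $\mu_1\le\E[\bX+m]=2m$. H\"older's inequality gives
$\mu_2^3\le\mu_1^2\mu_4\le4m^2c^4\mu_2^2$, which is the first bound. The second
follows from $\mu_4\le c^4\mu_2^2$.
\end{proof}

\subsubsection*{A tail bound}

The next lemma is a simple form of the Fuk--Nagaev inequality~\cite{FN}.

\begin{lemma}\label{lem:tail}
For independent mean-zero variables $\bY_1,\dots,\bY_k$ and any $t,u>0$,
\[
\Pr\Big[\sum_i\bY_i>t\Big]\le\frac{\sum_i\E\bY_i^4}{u^4}
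+\exp\Big(\frac{\sum_i\E\bY_i^2}{u^2}-\frac tu\Big).
\]
\end{lemma}
\begin{proof}
By Markov's inequality, the first term bounds the probability that some $\bY_i$
exceeds $u$. If none does, then $\sum_i\bY_i=u\sum_i\bZ_i$, where
$\bZ_i=\min(\bY_i/u,1)$. We have $\E\bZ_i\le0$ and
$\E\bZ_i^2\le\E\bY_i^2/u^2$. Since $e^x\le1+x+x^2$ for $x\le1$, it follows that
$\E e^{\bZ_i}\le\exp(\E\bY_i^2/u^2)$. Markov's inequality for
$\exp(\sum_i\bZ_i)$ now bounds $\Pr[\sum_i\bZ_i>t/u]$ by the second term.
\end{proof}

\subsubsection*{Testing candidates}

\begin{proposition}\label{prop:select}
There is an algorithm \textsf{Select} which takes a list of $N$ subsets of $[n]$
that includes $\emptyset$, and runs in time $N\cdot\mathsf{poly}(n/\epsilon)$.
With probability at least $1-2^{-n}$, it returns a set in $\feas_{p+\epsilon}$
that is at least as profitable as every listed set in $\feas_{p+\epsilon/2}$.
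\end{proposition}
\begin{proof}
Draw $\lceil16(n+1)/\epsilon^2\rceil$ samples of $(\bX_1,\dots,\bX_n)$. Return
the most profitable listed set whose empirical overflow probability is at most
$p+3\epsilon/4$; the empty set always qualifies. By Hoeffding's inequality, all
$2^n$ sets have empirical overflow probability within $\epsilon/4$ of the true
one, except with probability $2^n\cdot2e^{-2(n+1)}\le2^{-n}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

An item with $m_i=0$ has size zero almost surely and can be added to any
solution at the end. So assume that all $m_i>0$, and put
\[
\ell=\ln(4/\epsilon),\qquad L=\lceil128\,c^4\ell/\epsilon^2\rceil.
\]
The algorithm \textsf{SK-Greedy} has three steps.
\begin{enumerate}
\item Number the items so that $v_1/m_1\ge\dots\ge v_n/m_n$.
\item For every $A\subseteq[n]$ with $|A|\le L$ and every $0\le j\le n$, list the
set
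\[
S_{A,j}=A\cup\{i\le j:\ v_i\le v_a\text{ for all }a\in A\}.
\]
\item Run \textsf{Select} on the list.
\end{enumerate}

\begin{lemma}\label{lem:greedy}
For every $S^*\subseteq[n]$, some listed set $S$ satisfies
\[
v(S)\ge(1-\epsilon)\,v(S^*)\qquad\text{and}\qquad
\Pr[\bX_S>\bX_{S^*}]\le\epsilon/2.
\]
\end{lemma}

The theorem follows at once from this lemma.

\begin{proofof}{Theorem~\ref{thm:main}}
Apply Lemma~\ref{lem:greedy} to an optimal set $S^*\in\feas_p$. The resulting
listed set has profit at least $(1-\epsilon)\OPT$, and
\[
\Pr[\bX_S>C]\le\Pr[\bX_{S^*}>C]+\Pr[\bX_S>\bX_{S^*}]\le p+\epsilon/2.
\]
By Proposition~\ref{prop:select}, the output is an $(\epsilon,\epsilon)$
approximation. The list has at most $(n+1)^{L+1}$ entries, so the running time
is $n^{O(L)}$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:greedy}}
If $|S^*|\le L$, then $S^*=S_{S^*,0}$ is itself listed. Otherwise, scale the
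profits so that $v(S^*)=1$; this does not change the list. Let $A$ consist of
the $L$ most profitable items of $S^*$. Then $\min_{a\in A}v_a\le1/L$ and
$S^*\subseteq S_{A,n}$. Let $j$ be the least index with
$v(S_{A,j})\ge1-\epsilon$, and put $S=S_{A,j}$. If $j=0$, then $S\subseteq S^*$
and we are done. If $j\ge1$, the last item added has profit at most $1/L$, so
\begin{equation}\label{eq:deficit}
v(S)\le1-\epsilon+1/L\le1-\epsilon/2.
\end{equation}

\emph{The exchange inequality.} Let $\rho=v_j/m_j>0$. An item
$i\in S\setminus S^*$ has $i\le j$, so $v_i/m_i\ge\rho$. An item
$i\in S^*\setminus S$ has $v_i\le\min_{a\in A}v_a$ but was not taken, so $i>j$
and $v_i/m_i\le\rho$. Sizes are non-negative, so on every outcome
\begin{equation}\label{eq:exchange}
\rho\,(\bX_S-\bX_{S^*})
\le\sum_{i\in S\setminus S^*}\frac{v_i}{m_i}\bX_i
-\sum_{i\in S^*\setminus S}\frac{v_i}{m_i}\bX_i
=v(S)-1+\sum_{i\in\Delta}\bY_i.
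\end{equation}
Here $\Delta$ is the symmetric difference of $S$ and $S^*$, and
$\bY_i=\pm v_i(\bX_i/m_i-1)$, with the plus sign for $i\in S$. By
\eqref{eq:deficit} and \eqref{eq:exchange}, the event $\bX_S>\bX_{S^*}$ implies
$\sum_{i\in\Delta}\bY_i>\epsilon/2$.

\emph{The tail bound.} The $\bY_i$ are independent and have mean zero. The set
$\Delta$ is disjoint from $A$, so each of its items has profit at most $1/L$.
Also $v(\Delta)\le v(S)+v(S^*)\le2$. Lemma~\ref{lem:moments} and the choice of
$L$ give
\[
\sum_{i\in\Delta}\E\bY_i^2\le\frac{8c^4}{L}\le\frac{\epsilon^2}{16\,\ell},
\qquad
\sum_{i\in\Delta}\E\bY_i^4\le\frac{32c^{12}}{L^3}
\le\frac{\epsilon^6}{2^{16}\ell^3}.
\]
Apply Lemma~\ref{lem:tail} with $t=\epsilon/2$ and $u=\epsilon/(4\ell)$. Using
$\ell\le4/\epsilon$, we get
\[
\Pr[\bX_S>\bX_{S^*}]\le\frac{\epsilon^2\ell}{256}+e^{\ell-2\ell}
\le\frac\epsilon{64}+\frac\epsilon4\le\frac\epsilon2.
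\]
\end{proofof}

This completes the proof of the main theorem.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

In this section the sizes may have either sign. Put
$K=\lceil(96c^2/\epsilon)^2\rceil$. The algorithm \textsf{SK-Exact}, whose
dynamic program is taken from~\cite{De}, is as follows.
\begin{enumerate}
\item Number the items so that $\sigma_1\ge\dots\ge\sigma_n$. List all sets with
fewer than $K$ items.
\item For every $H\subseteq[n]$ with $|H|=K$, do the following. Let $j=\max H$.
For $i>j$, put $\beta_i=\lfloor n\sigma_i^2/\sigma_j^2\rfloor$, or $\beta_i=0$
if $\sigma_j=0$. For every pair of integers $0\le V\le nM$ and $0\le B\le n^2$,
find a set $T'\subseteq\{j+1,\dots,n\}$ of least expected size subject to
$v(T')=V$ and $\sum_{i\in T'}\beta_i=B$. If there is one, list $H\cup T'$.
\item Run \textsf{Select} on the list.
\end{enumerate}
For each $H$, Step~2 takes time $\mathsf{poly}(n,M)$: scan the items, keeping a
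set of least expected size for each pair $(V,B)$. The total time is thus
$n^{O(K)}\cdot\mathsf{poly}(M)$. Correctness rests on the following lemma.

\begin{lemma}\label{lem:compare}
Let $\sigma\ge0$ and let $H$ be a set of $K$ items with $\sigma_i\ge\sigma$. Let
$T,T'$ be sets of items outside $H$ with $\sigma_i\le\sigma$. If
$\E\bX_{T'}\le\E\bX_T$ and $|\Var\bX_{T'}-\Var\bX_T|\le\sigma^2$, then
\[
\Pr[\bX_{H\cup T'}>C]\le\Pr[\bX_{H\cup T}>C]+48c^2/\sqrt K.
\]
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:exact}}
By Proposition~\ref{prop:select}, it is enough to find a listed set in
$\feas_{p+\epsilon/2}$ with profit $\OPT$. An optimal set $S^*$ with fewer than
$K$ items is itself listed. Otherwise, let $H$ be its first $K$ items,
$j=\max H$ and $T=S^*\setminus H$. Let $T'$ be the set found in Step~2 for
$V=v(T)$ and $B=\sum_{i\in T}\beta_i$. Then $v(H\cup T')=\OPT$ and
$\E\bX_{T'}\le\E\bX_T$. Both $\Var\bX_T$ and $\Var\bX_{T'}$ lie in
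$[B\sigma_j^2/n,\ B\sigma_j^2/n+\sigma_j^2]$. Lemma~\ref{lem:compare} with
$\sigma=\sigma_j$ gives $H\cup T'\in\feas_{p+\epsilon/2}$.
\end{proofof}

\subsection{Proof of Lemma~\ref{lem:compare}}

If $\sigma=0$, then $\bX_{T'}\le\bX_T$ are constants and the lemma is clear. So
let $\sigma>0$, and put $\lambda=c^2\sigma$ and $q=12c^2/\sqrt K$. By
Cauchy--Schwarz, every item satisfies
$\mu_3(\bX_i)\le\sqrt{\mu_2(\bX_i)\mu_4(\bX_i)}\le c^2\sigma_i^3$.

We use the classical mean central limit theorem. The constant below is from
Goldstein~\cite[Theorem~1.1]{Goldstein}, whose $L^1$ bound we have rescaled and
written in its dual form.

\begin{theorem}\label{thm:clt}
Let $\bZ=\sum_i\bZ_i$ be a finite sum of independent variables with finite third
moments. Suppose that $\bZ$ has mean $m$ and variance $s^2>0$, and let $\bG$ be a
standard Gaussian. For every $1$-Lipschitz $g:\mathbb R\to\mathbb R$,
\[
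|\E g(\bZ)-\E g(m+s\bG)|\le s^{-2}\sum_i\mu_3(\bZ_i).
\]
\end{theorem}

For $\bZ=\bX_T$ or $\bZ=\bX_{T'}$ we have
$\mu_3(\bX_i)\le\lambda\sigma_i^2$ for each summand, so the left side is at most
$\lambda$. This is also true when $s=0$.

We also need a bound of Kolmogorov--Rogozin type~\cite{Rogozin}. We prove it
directly, following Stein's method for concentration inequalities
(see~\cite{HC}) and the usual bound on the total influence of a monotone
function (see~\cite{ODonnell}).

\begin{proposition}\label{prop:anti}
Every interval $I$ of length $\lambda$ satisfies $\Pr[\bX_H\in I]\le q$.
\end{proposition}
\begin{proof}
Let $a$ be the midpoint of $I$, and let $f(x)$ be $x-a$ truncated to
$[-3\lambda/2,3\lambda/2]$. Fix $i\in H$, let $\bX_i'$ be an independent copy of
$\bX_i$, and put $\bD=\bX_i-\bX_i'$. The function $f$ is non-decreasing and has
slope $1$ within distance $\lambda$ of $I$. Exchanging $\bX_i$ and $\bX_i'$ gives
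\[
2\Cov(\bX_i,f(\bX_H))=\E\big[\bD\,(f(\bX_H)-f(\bX_H-\bD))\big]
\ge\E\big[\mathbf 1_{\bX_H\in I}\,|\bD|\min(|\bD|,\lambda)\big].
\]
Condition on all the sizes, with $\bX_i=x$. Write $\bR=|x-\bX_i'|$ and
$s^2=\E\bR^2=\sigma_i^2+(x-m_i)^2$, so that $s\ge\sigma_i\ge\sigma$. Minkowski's
inequality gives $\E\bR^3\le c^2(\sigma_i+|x-m_i|)^3\le3c^2s^3$. By
Cauchy--Schwarz,
\[
s^4\le\E[\bR\min(\bR,\lambda)]\cdot\E[\bR^2\max(1,\bR/\lambda)]
\le\E[\bR\min(\bR,\lambda)]\cdot(s^2+3s^3/\sigma).
\]
The last factor is at most $4s^3/\sigma$, so
$\E[\bR\min(\bR,\lambda)]\ge\sigma\sigma_i/4$ for every $x$. Hence
$\Cov(\bX_i/\sigma_i,f(\bX_H))\ge\sigma\Pr[\bX_H\in I]/8$. Summing over $H$ and
using Cauchy--Schwarz again,
\[
\frac{K\sigma}8\Pr[\bX_H\in I]
\le\Cov\Big(\sum_{i\in H}\frac{\bX_i}{\sigma_i},\,f(\bX_H)\Big)
\le\sqrt K\cdot\frac{3\lambda}2.\qedhere
\]
\end{proof}

\begin{proofof}{Lemma~\ref{lem:compare}}
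Let $r(x)$ be $(x-C)/\lambda$ truncated to $[0,1]$, so that
$r(x)\le\mathbf 1_{x>C}\le r(x+\lambda)$. The function $g(t)=\E\,r(\bX_H+t)$ is
non-decreasing, and it is $(q/\lambda)$-Lipschitz by
Proposition~\ref{prop:anti}. Let $m,s$ and $m',s'$ be the means and standard
deviations of $\bX_T$ and $\bX_{T'}$. Then $m'\le m$ and
$|s-s'|\le|s^2-s'^2|^{1/2}\le\lambda$. Using Theorem~\ref{thm:clt} twice and
$\E|\bG|\le1$,
\begin{align*}
\Pr[\bX_{H\cup T'}>C]&\le\E g(\bX_{T'}+\lambda)\le\E g(\bX_{T'})+q
\le\E g(m'+s'\bG)+2q\\
&\le\E g(m+s\bG)+3q\le\E g(\bX_T)+4q\le\Pr[\bX_{H\cup T}>C]+4q.
\end{align*}
\end{proofof}

\end{document}
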